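# Similar fillings and isolation of cusps along all hyperbolic slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classes $\mathcal M_{g,k}$ of Frigerio, Martelli and Petronio consist of hyperbolic 3-manifolds with $k$ cusps and geodesic boundary of genus $g$. Frigerio showed that a suitable element has at least $3^h\binom kh$ geometrically similar Dehn fillings along $h$ sufficiently long slopes. We compute the hyperbolic structure of every hyperbolic filling of every element of $\mathcal M_{g,k}$, and deduce that similarity and isolation of cusps hold with no restriction on the slopes. We then construct manifolds for which Frigerio's count can be replaced by a formula reaching $6^h k!/(2(k-h)!)$. The fillings counted are pairwise non-commensurable unless all the slopes have length $\sqrt7$. The formula is exact if a cusp is left unfilled, and for compact fillings if $g$ is large.

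Thurston's Dehn filling theorem describes the fillings of a cusped manifold by perturbing its complete structure. Results obtained in this way exclude an unspecified finite set of slopes on each cusp.

For the manifolds in $\mathcal M_{g,k}$ no perturbation is needed. A filling splits into blocks which interact only through the length of one edge, and the equations of each block can be solved for every value of that length. This paper describes the solution and uses it to compare fillings.

## 1. Preliminaries and statements

Manifolds are connected and oriented, and fillings inherit the orientation. Homeomorphisms and commensurabilities may reverse it. *Hyperbolic* means complete, of finite volume and with compact geodesic boundary, once the boundary tori are removed.

For $g>k\ge1$, the class $\mathcal M_{g,k}$ consists of the compact 3-manifolds bounded by a surface $\Sigma_g$ of genus $g$ and $k$ tori that have an ideal triangulation with $g+k$ tetrahedra. A *set of slopes* $\mathcal S$ has at most one slope on each torus, and $M(\mathcal S)$ is the corresponding filling. The next result is taken from [FMP] and [Fr, §5]. Numbers in [Fr] refer to the arXiv version.

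**Theorem 1.1.** *Let $M\in\mathcal M_{g,k}$.*

1. *Each boundary torus meets two tetrahedra, in one vertex each. All the other vertices lie on $\Sigma_g$, and just one edge $e$ has both ends on $\Sigma_g$.*
2. *$M$ is hyperbolic, and each torus is made of two equilateral triangles, which we scale to have side $1$.*
3. *$M(\mathcal S)$ is hyperbolic if and only if all the slopes in $\mathcal S$ have length at least $\sqrt7$. In this case $H_1(M(\mathcal S))\cong\mathbb Z^{g+k-\#\mathcal S}$, and the Heegaard genus of $M(\mathcal S)$, for splittings separating $\Sigma_g$ from the tori, is $g+1$.*

A slope meets the three edges of its torus $p$, $q$ and $p+q$ times, with $p\le q$ coprime, and has length $\sqrt{p^2+pq+q^2}$. We call $(p,q)$ its *type*. The slope is *hyperbolic* if its length is at least $\sqrt7$, that is, if $1\le p<q$. The type $(1,2)$, of length $\sqrt7$, is *short*. The other hyperbolic types are *long*.

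Each torus carries six slopes of each hyperbolic type. Orientation-preserving isometries divide them into two classes of three, which we distinguish by a *sign*.

### 1.1. Isolation of cusps

Geometric isolation was introduced in [NR] and studied further in [Cal]. Frigerio proved that sufficiently long fillings of $M\in\mathcal M_{g,k}$ do not change the shape of the other cusps. He observed the same experimentally for short slopes [Fr, Theorem 1.5 and Remark 3.8]. We prove it in general.

**Theorem 1.2.** *No hyperbolic Dehn filling of $M\in\mathcal M_{g,k}$ changes the Euclidean structure, up to scale, of an unfilled cusp.*

### 1.2. Return paths and shortest geodesics

A *return path* is a geodesic arc perpendicular to the boundary at both ends.

**Theorem 1.3.** *Let $\mathcal S$ be a non-empty set of hyperbolic slopes for $M\in\mathcal M_{g,k}$.*

1. *The edge $e$ is the unique shortest return path of $M(\mathcal S)$. Its length $\ell$ depends only on $g$, $k$ and the types in $\mathcal S$, counted with multiplicity.*
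2. *The core of each added solid torus is a closed geodesic, whose complex length depends only on $\ell$ and on the type and sign of the slope.*
3. *One of these cores is a shortest closed geodesic. If $\mathcal S$ contains a long slope, every shortest closed geodesic is one of these cores.*

A type in $\mathcal S$ is *leading* if its cores are shortest closed geodesics.

### 1.3. Similar fillings

The following notion is [Fr, Definition 1.7], which adapts one from [HMW].

**Definition 1.4.** Two hyperbolic manifolds with geodesic boundary and equally many cusps are *geometrically similar* if:

- they have the same volume, cusp volume, cusp shapes, first homology, Heegaard genus, Turaev–Viro invariants, length of the shortest return path, and complex length of the shortest closed geodesic;
- their sufficiently complicated Dehn fillings, partial ones included, can be paired so that paired manifolds again share these invariants.

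If there are several shortest geodesics, we compare their complex lengths with multiplicity.

**Theorem 1.5.** *Let $\mathcal S,\mathcal S'$ be non-empty sets of hyperbolic slopes for $M,M'\in\mathcal M_{g,k}$. Suppose that $M=M'$ or that $\mathcal S$ contains a long slope. Consider the condition*

$(\star)$ *each type occurs equally often in $\mathcal S$ and $\mathcal S'$, and each leading type occurs equally often with each sign.*

*If $(\star)$ holds, then $M(\mathcal S)$ and $M'(\mathcal S')$ are geometrically similar. The converse holds if $\#\mathcal S<k$. It also holds if $\#\mathcal S=k$ and $g\ge g_0$, where $g_0$ depends only on $k$ and the types in $\mathcal S$.*

Let $h=\#\mathcal S$. Let $m_\tau^\pm$ be the number of slopes of type $\tau$ and sign $\pm$ in $\mathcal S$, and put $m_\tau=m_\tau^++m_\tau^-$. The number of sets of slopes for $M$ related to $\mathcal S$ by $(\star)$ is

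$$\mathcal N(\mathcal S)=\frac{3^h\,k!}{(k-h)!}\ \prod_{\tau\text{ leading}}\frac1{m_\tau^+!\,m_\tau^-!}\ \prod_{\tau\text{ not leading}}\frac{2^{m_\tau}}{m_\tau!}.$$

Our main result is the following.

**Theorem 1.6.** *For every $k\ge1$ and every even $g\ge4k+2$ there is $X\in\mathcal M_{g,k}$ with the following properties. Let $X(\mathcal S)$ be any hyperbolic filling along $h\ge1$ slopes.*

1. *At least $\mathcal N(\mathcal S)$ pairwise non-homeomorphic fillings of $X$ are geometrically similar to $X(\mathcal S)$.*
2. *These fillings are pairwise non-commensurable if $\mathcal S$ contains a long slope.*
3. *There are no others if $h<k$, or if $h=k$ and $g\ge g_0$.*

The bound in [Fr, Theorem 1.8] is $3^h\binom kh$, for slopes outside an unspecified finite set. The number $\mathcal N(\mathcal S)$ is strictly larger unless all the slopes have the same type and sign. If the types are distinct and only one is leading, then

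$$\mathcal N(\mathcal S)=\frac{6^h\,k!}{2\,(k-h)!}=2^{h-1}h!\cdot3^h\binom kh .$$

Only one type is leading when, for instance, one slope is much longer than the others. Part 2 should be compared with [Fr, Theorem 6.4], which gives three commensurability classes along certain sequences of slopes.

One case is left open. For compact fillings we do not prove the converse in Theorem 1.5, or Theorem 1.6(3), for the finitely many $g<g_0$.

### 1.4. Commensurability

**Theorem 1.7.** *Let $N=M(\mathcal S)$ and $N'=M'(\mathcal S')$ be hyperbolic fillings of $M\in\mathcal M_{g,k}$ and $M'\in\mathcal M_{g',k'}$.*

1. *If all the slopes are long, then $N\cong N'$ if and only if a homeomorphism $M\to M'$ takes $\mathcal S$ to $\mathcal S'$.*
2. *If some long type occurs exactly once in $\mathcal S$, then every isometry of the universal covering of $N$ is a deck transformation. In this case $N'$ is commensurable with $N$ only if $N'\cong N$.*

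Fill each element of $\mathcal M_{g,k}$ along one slope of a fixed long type and sign. By Theorems 1.5 and 1.7 this gives $\#\mathcal M_{g,k}$ similar, pairwise non-commensurable manifolds. For fixed $k$ this number has growth type $g^g$ [FMP].

Millichap [Mil] constructed factorially many non-commensurable knot complements with the same volume and initial length spectrum; see also [FM]. Those examples arise by mutation and use long fillings. The volumes of the unfilled manifolds in $\mathcal M_{g,k}$ are studied in [Nig].

Several tools come from earlier work. The regular tetrahedra and cusp blocks are those of [FMP]. Solid tori made of two spun tetrahedra appear, with ideal vertices, in [GS]. The use of right-angled hexagons to control return paths goes back to [KM], and the use of canonical tilings to decide commensurability follows [GHH].

## 2. Triangulations and blocks

### 2.1. Geometric pieces

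In the hyperboloid model, a boundary plane $P$ of a convex set is represented by its outward unit normal $v$. Thus $\sinh d(y,P)=-\langle y,v\rangle$ and $\cosh d(P,P')=-\langle v,v'\rangle$. Fix $\ell>0$ and put

$$C=\cosh\ell,\qquad c=\cosh(\ell/2),\qquad \sigma=\sinh(\ell/2).$$

Three planes at mutual distance $\ell$ span a regular right-angled hexagon.

Suppose $P',P''$ lie at distance $\ell$ from $P_0$, and put $c'=\cosh(d(P',P'')/2)$. By the hexagon formula, the feet on $P_0$ of the two common perpendiculars lie at distance $b'$, where

$$\sinh(b'/2)=c'/\sinh\ell. \tag{1}$$

We write $b$ for this distance when $c'=c$.

Suppose also that $P_1$ lies at distance $\ell$ from $P_0,P',P''$. The angle $\psi$ between the hexagons $P_0P_1P'$ and $P_0P_1P''$ satisfies

$$\cos\psi=1-\frac{2c'^2\sigma^2}{c^2(4c^2-3)},\qquad \sin\psi=\pm\frac{\sigma\det(v_0,v_1,v',v'')}{2c^3(4c^2-3)}. \tag{2}$$

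The first formula comes from the isosceles triangle of feet on $P_0$. The second follows because the Gram determinant of the four normals is $-16c^2c'^2\,(c^2(4c^2-3)-c'^2\sigma^2)$.

The regular truncated tetrahedron of edge $\ell$ has dihedral angle $\beta<\pi/3$, with $\cos\beta=C/(2C-1)$.

The two tetrahedra meeting a torus form a *cusp block*. It has two free faces, which are regular hexagons, and three compact edges. Its six truncation triangles form a hexagon with sides $b$, called its *tile*. In the half-space model, the truncation planes of its universal covering are unit hemispheres centred on an equilateral lattice of side $2c$. Its three dihedral angles equal $2\alpha$, where $\sin\alpha=\sqrt3\,\sigma/\sqrt{4c^2-3}$, and its tile is regular.

Gluing the face $012$ of a regular tetrahedron to the face $123$ gives the *short block*. This is the layered solid torus with one tetrahedron [JR]. Its boundary has the same combinatorics as that of a cusp block. Its three edges have valences $3,2,1$ and meet the meridian $1,2,3$ times respectively.

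### 2.2. Hyperbolicity equations

Fix a long type $(p,q)$ and put $n=p+q\ge4$. The unknowns are $\xi>0$, $A>0$ and $\delta\in(0,\pi/(n+q))$. Set

$$B=A+1,\qquad \mu=\frac{\pi+p\delta}n,\qquad \nu=\frac{\pi-q\delta}n,\qquad s_m=\sinh^2m\xi .$$

Then $\mu=\nu+\delta$ and $q\mu+p\nu=\pi$. Moreover $0<\delta<\nu<\mu<2\pi/(n+q)\le2\pi/7$. The equations are

$$As_p+B\sin^2\mu=As_q+B\sin^2\nu=As_n+B\sin^2\delta=c^2. \tag{3}$$

For later use we also allow $c<1$ here.

**Lemma 2.1.** *For every $c^2>\sin^2(\pi/n)$ the system (3) has a unique solution, which is analytic in $c^2$. As $c^2\to\sin^2(\pi/n)$ we have $\xi\to\infty$ and $A,\delta\to0$. Moreover*

$$B>\tfrac32c^2,\qquad B>\frac{3c^2}{4\sin^2(2\pi/(n+q))},\qquad e^{n\xi}\cos\mu>1,$$

*and $2\xi<2.3/n<3/5$ if $c\ge1$.*

*Proof:* Eliminating $A$ and $c$ gives

$$\frac{s_q-s_p}{s_n-s_q}=\frac{\sin^2\mu-\sin^2\nu}{\sin^2\nu-\sin^2\delta}.$$

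The right side has positive derivative in $\delta$ and ranges over $(0,\infty)$.

The left side equals $\sinh(q-p)\xi\,\sinh n\xi\,/(\sinh p\xi\,\sinh(n+q)\xi)$. It has a positive limit at $0$ and tends to $0$ at infinity. Its derivative is negative. Indeed, $\phi(t)=t\coth t$ is increasing and convex, so

$$\phi((n+q)\xi)-\phi(n\xi)\ge\phi(q\xi)-\phi(0)>\phi((q-p)\xi)-\phi(p\xi).$$

Hence $\delta$ is an analytic function of $\xi$ that decreases to $0$.

It follows that $\kappa=A/B=(\sin^2\mu-\sin^2\nu)/(s_q-s_p)$ decreases from $\infty$ to $0$. The solutions correspond to the half-line where $\kappa<1$, and there

$$c^2=\frac{\sin^2\mu+\kappa s_p}{1-\kappa},\qquad \kappa s_p=\frac{\sin^2\mu-\sin^2\nu}{s_q/s_p-1}.$$

Since $s_q/s_p$ increases to $\infty$, the function $c^2$ has negative derivative and decreases from $\infty$ to $\sin^2(\pi/n)$. This proves the first two assertions.

Next, $\kappa s_p=(\sin^2\mu-\sin^2\delta)/(s_n/s_p-1)$ and $s_n/s_p>n^2/p^2$. Therefore

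$$\frac{c^2}B<\frac{n^2}{n^2-p^2}\sin^2\frac{2\pi}{n+q}<\frac43\sin^2\frac{2\pi}{n+q}.$$

The last term is at most $2/3$ if $n+q\ge8$. For the remaining type $(1,3)$, the middle term is less than $0.66$.

Since $\kappa<1$ and $\delta<\mu/2<\pi/6$, we have $s_n>\sin^2\mu-\sin^2\delta>\frac23\sin^2\mu$. As $\tan^2\mu<8/3$, this gives $\sinh n\xi>\frac12\sin\mu\tan\mu$. Equivalently, $e^{n\xi}>1/\cos\mu$.

Finally, if $c\ge1$ then $A>\frac32c^2-1\ge c^2/2$. So $s_n<2$ and $n\xi<1.15$. □

### 2.3. Long blocks

Define

$$f(x+i\theta)=A\sinh^2(x/2)+B\sin^2(\theta/2).$$

Let $\gamma$ be any loxodromic isometry of complex length $\lambda$, and let $P$ be a plane at distance $d>0$ from its axis. With $A=\sinh^2d$ and $B=A+1$, the normal to $P$ is $v=(\sqrt A,0,\sqrt B,0)$ in suitable coordinates. Hence

$$-\langle v,\gamma^mv\rangle=2f(m\lambda)-1,\qquad\text{that is,}\qquad \cosh^2\tfrac12d(P,\gamma^mP)=f(m\lambda). \tag{4}$$

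Take the solution of (3) for $c>1$, and put

$$w_p=2p\xi+2i\mu,\qquad w_q=2q\xi-2i\nu,\qquad w_n=w_p+w_q.$$

Then $f=c^2$ at these three points, and $qw_p-pw_q=2\pi i$. So the lattice $\Lambda=\mathbb Zw_p+\mathbb Zw_q$ is generated by $2\pi i$ and an element $\lambda$ of real part $2\xi$. We have $w_m\equiv m\lambda \pmod{2\pi i}$ for $m=p,q,n$. Since $p\operatorname{Im}\lambda\equiv2\mu\pmod{2\pi}$, we also have $\operatorname{Im}\lambda\notin\pi\mathbb Z$.

**Lemma 2.2.** *For $m\ne0$ we have $f(m\lambda)\ge c^2$, with equality exactly when $|m|\in\{p,q,n\}$.*

*Proof:* The set $\Omega=\{f\le c^2,\ |\theta|<\pi\}$ is a compact disc, because $c^2<B$. It is bounded by the curve $G=C$, where $G=A\cosh x-B\cos\theta$. On this curve, with $V=\cos\theta$,

$$G_{xx}G_\theta^2+G_{\theta\theta}G_x^2=B\left(BC(1+V^2)+(B^2+C^2-A^2)V\right).$$

The numbers $A,B,C$ satisfy the strict triangle inequalities, so this expression is positive. Thus $\Omega$ is the unit ball of a strictly convex norm.

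We now use a classical argument from the geometry of numbers. Every non-zero point of $\Lambda$ is $ju+j'u'$ with $j\ge j'\ge0$ and $j\ge1$, where $u$, $u'$ and $u-u'$ are among the unit vectors $\pm w_p,\pm w_q,\pm w_n$. If $j'=0$, its norm is $j$. If $j'>0$, it equals $(j+j')u-j'(u-u')$, whose norm exceeds $j$. So these six vectors are the only non-zero lattice points in $\Omega$. □

**Proposition 2.3.** *For every long type and every $\ell>0$ there is a hyperbolic solid torus, the* long block, *with the following properties.*

- *It is bounded, as a cusp block is, by two regular hexagons of edge $\ell$ and a tile perpendicular to them.*
- *Its meridian meets the compact edges $p,q,n$ times.*
- *Its core is a geodesic of complex length $\lambda$.*
- *The truncation planes of its universal covering form an orbit $\{\gamma^mP\}$ satisfying (4). The lifts of the compact edges join the planes whose indices differ by $p$, $q$ or $n$.*

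*Proof:* In the half-space model let $P_w$ be the hemisphere of centre $e^w$ and radius $|e^w|/\sqrt B$. Its distance $d$ from the vertical axis satisfies $\sinh^2d=A$. By (4), each of the triples $(P_0,P_{w_n},P_{w_p})$ and $(P_0,P_{w_q},P_{w_n})$ consists of planes at mutual distance $\ell$.

We claim that both triangles of centres are positively oriented. Twice their signed areas are

$$e^{2n\xi}\sin2\delta+e^{2(n+p)\xi}\sin2\nu-e^{2p\xi}\sin2\mu$$

and

$$e^{2(n+q)\xi}\sin2\mu-e^{2q\xi}\sin2\nu-e^{2n\xi}\sin2\delta .$$

We have $\sin2\mu\le\sin2\nu+\sin2\delta\le2\sin\mu$. So the first number is positive. The second exceeds $2e^{2n\xi}\sin\mu\,(e^{2q\xi}\cos\mu-1)$, which is positive by Lemma 2.1 since $2q>n$. The claim follows, and this computation also holds for $c=1$.

Each triple therefore spans, with the point $\infty$, a non-degenerate partially truncated tetrahedron with one ideal vertex. Glue the vertical faces of these two tetrahedra by the maps $z\mapsto e^wz$, $w\in\Lambda$. The orientations agree, and the six angles around the vertical edge add up to $2\pi$. We obtain an incomplete hyperbolic structure on a cusp block.

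The vertices of each triangle have arguments in an interval of length less than $\pi$. Hence the developing map of the torus lifts through the logarithm, and the three edges have logarithmic holonomies $w_p,w_q,w_n$. The primitive class $qw_p-pw_q$ has holonomy $2\pi i$.

By the standard description of incomplete ends ([Th, Ch. 4], [BP, §E.6]), the completion is then smooth. It is obtained by filling this class and adding a geodesic with holonomy $\gamma(z)=e^\lambda z$. The class meets the three edges $p,q,n$ times. □

### 2.4. Consistency around the edge

For a hyperbolic type $\tau$, let $\Psi_\tau(\ell)$ be the sum of the dihedral angles $\psi_1,\psi_2,\psi_3$ of its block along the compact edges. Thus $\Psi_{(1,2)}=6\beta$. For a long block the angles satisfy (2), with $c'^2$ equal to

$$f(w_q-w_p),\qquad f(w_n+w_p),\qquad f(w_n+w_q). \tag{5}$$

**Lemma 2.4.** *The function $\Psi_\tau$ is analytic for $\ell>0$, tends to $0$ as $\ell\to0$, and satisfies $\Psi_\tau>6\alpha$. For fixed $\ell$, we have $\Psi_\tau\to6\alpha$ as $n\to\infty$.*

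*Proof:* Analyticity follows from Lemma 2.1. As $\ell\to0$, the three circles in each triple become mutually tangent. Their common orthogonal circle tends to the incircle of the non-degenerate triangle of centres. So the angles between the compact face and the vertical faces tend to $0$. Clearly $\beta\to0$ as well.

Let $u_1=x_1+i\theta_1$, $u_2=x_2+i\theta_2$ and $u_1+u_2$ be among $\pm w_p,\pm w_q,\pm w_n$. The addition formulae give

$$f(u_1-u_2)=3c^2+4\left(A\sinh^2\tfrac{x_1}2\sinh^2\tfrac{x_2}2-B\sin^2\tfrac{\theta_1}2\sin^2\tfrac{\theta_2}2\right). \tag{6}$$

Hence the last two numbers in (5) are different, and the tile is not regular. The tile of the short block, with angles $\beta,2\beta,3\beta$, is not regular either.

A tile has perimeter $6b$ and area $4\pi-2\Psi_\tau$. Among hyperbolic hexagons of given perimeter, the regular one is the only one of greatest area [Bez]. So $\Psi_\tau>6\alpha$.

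Finally, (6) gives $|c'^2-3c^2|\le4c^4/A$, and $A\to\infty$ as $n\to\infty$ by Lemma 2.1. So $\cos\psi_j\to\cos2\alpha$ for each $j$. Positivity of the area gives $\Psi_\tau<2\pi$, which forces $\psi_j\to2\alpha$. □

## 3. Isolation of cusps

Let $\mathcal S$ be a set of $h$ hyperbolic slopes for $M$, and put $N=M(\mathcal S)$. Realize the $g-k$ compact tetrahedra as regular ones, and realize the unfilled cusp blocks as in §2.1. Replace each filled cusp block by the block of the appropriate type, or by its mirror image. Place it so that its meridian meets each compact edge as often as the slope does.

Use the same $\ell$ everywhere. All free faces are then congruent regular hexagons, so the gluings can be made isometric. The result is a complete hyperbolic structure on $N$, provided that

$$6(g-k)\beta+6(k-h)\alpha+\sum_{s\in\mathcal S}\Psi_s=2\pi. \tag{7}$$

Here $\Psi_s$ is the function attached to the type of $s$.

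By Lemma 2.4 the left side tends to $0$ with $\ell$ and is at least $6g\alpha$. At $\ell=\log2$ we have $C=5/4$ and $\alpha=\pi/6$, so the left side is at least $2\pi$. Hence (7) has a solution with

$$0<\ell\le\log2,\qquad 1<C\le5/4,\qquad \alpha\le\pi/(3g). \tag{8}$$

By Mostow–Prasad rigidity this is the hyperbolic structure of $N$. Each unfilled torus is still made of the same two equilateral triangles, which proves Theorem 1.2. □

In the model of §2.1, the compact faces of a cusp block lie on hemispheres of radius $\sqrt{4c^2/3-1}<1$. So the horoball at height $1$ lies in the block and is tangent to the boundary. The cusp volume of $N$ is therefore $\sqrt3\,(k-h)\,c^2$.

## 4. Return paths and shortest geodesics

Regard the universal covering $\widetilde N$ as a convex subset of $\mathbb H^3$. Its *pieces* are the lifts of the regular tetrahedra (including those of short blocks), of the cusp blocks and of the long blocks. Its *faces* are the closed regular hexagons along which the pieces meet.

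### 4.1. Return paths

**Lemma 4.1.** *Let $y$ be a point of a face with planes $P_1,P_2,P_3$. Then $\sinh^2d(y,P_i)\le1/2$ for some $i$, and $\sinh^2d(y,P)\ge2$ for every other boundary plane $P$. If $y$ lies on the edge joining $P_2$ to $P_3$, the latter bound also holds for $P=P_1$.*

*Proof:* Write $y=\sum a_iv_i$ with $a_i\ge0$, and put $a=\sum a_i$. By (8),

$$1=Ca^2-(C+1)\sum a_i^2\le\tfrac13(2C-1)a^2\le\tfrac12a^2 .$$

The first assertion follows from $1=\sum a_i\sinh d(y,P_i)$. Distinct boundary planes satisfy $-\langle v,v'\rangle\ge1$. So $\sinh d(y,P)\ge a\ge\sqrt2$ whenever $P$ differs from every $P_i$ with $a_i>0$. □

**Proposition 4.2.** *Every return path other than $e$ has length $\ell'>\ell$. If $\mathcal S$ has no long slope, then $\cosh^2(\ell'/2)\ge3$.*

*Proof:* Lift the path to the common perpendicular $r$ of two planes $P,P'$. Suppose first that $r$ meets a face with planes $P_1,P_2,P_3$. We claim that $r$ contains a point $y$ with $\sinh^2d(y,P)\ge2$ and $\sinh^2d(y,P')\ge2$.

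If neither $P$ nor $P'$ is one of the $P_i$, this is Lemma 4.1. Otherwise, say $P=P_1$. Then $r$ lies in the plane of the face and starts inside the face. Since $r$ is not an edge, $P'$ is none of the $P_i$, and $r$ leaves the face through the edge joining $P_2$ to $P_3$. Take $y$ to be the exit point.

The claim gives $\cosh^2(\ell'/2)\ge3>c^2$.

If $r$ meets no face, it lies in a single piece, and $P,P'$ are planes of that piece which are not joined by an edge. In a cusp block this gives $\cosh^2(\ell'/2)\ge3c^2$. In a long block it gives $\ell'>\ell$, by Lemma 2.2. □

This proves Theorem 1.3(1). In particular, (7) has only one solution in $(0,\log2]$.

**Proposition 4.3.** *Any three boundary planes at mutual distance $\ell$ are the planes of a face. Consequently, an isometry between the universal coverings of two fillings takes faces to faces and pieces to pieces. It preserves the type of a long block and the label $p$, $q$ or $n$ of each of its edges.*

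*Proof:* Fix one of the three planes, say $P$. It is tiled by truncation triangles and hexagonal tiles, all with sides $b$. The vertices are the feet of the lifts of $e$. By (1) and Proposition 4.2, any two vertices are at least $b$ apart. Equality holds exactly when the corresponding planes lie at distance $\ell$.

Our triple thus gives a segment of length $b$ between two vertices. It has no vertex in its interior. It cannot cross a side of the tiling, since otherwise the triangle inequality would put two of the four endpoints less than $b$ apart. So it is either a side or a diagonal of a hexagonal tile.

The diagonals of a cusp tile correspond to planes at distance greater than $\ell$. The diagonals of a long tile correspond to planes whose indices differ by $2p$, $2q$, $2n$, $q-p$, $n+p$ or $n+q$. None of these is $p$, $q$ or $n$, because $q\ne2p$. Lemma 2.2 therefore excludes diagonals, and the segment is a side.

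Faces and pieces are now characterized metrically. The three kinds of piece differ in that their planes accumulate at zero, one or two points at infinity. For a long block the two points are the ends of the axis. An isometry preserves or reverses the order of the planes along the axis, so it preserves differences of indices up to sign. □

### 4.2. Shortest geodesics

**Lemma 4.4.** *Suppose the axis of a deck transformation $\gamma$, of complex length $\lambda=x+i\theta$, meets a face. Then $x>3/5$. Moreover, either $\cosh x\ge7/3$, or some boundary plane lies at distance $d>0$ from the axis with $A=\sinh^2d\le1/2$.*

*Proof:* Suppose the axis lies on the boundary. It meets a side of the tiling, so it passes within $b/2$ of a vertex. This vertex is moved by at least $b$, whence $\sinh(b/2)\le\cosh(b/2)\sinh(x/2)$. Since $\tanh^2(b/2)=1/(2C-1)\ge2/3$, we get $\cosh x\ge7/3$.

Otherwise the axis lies at positive distance from the boundary, and Lemma 4.1 provides the required plane. By (4) and Proposition 4.2, $f(m\lambda)>1$ for all $m\ne0$. Assume $x\le3/5$ and, by symmetry, $0\le\theta\le\pi$. Since $A\le1/2$ and $B\le3/2$, we have:

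- if $\theta\le5\pi/9$, then $f(\lambda)<0.05+0.89$;
- if $5\pi/9\le\theta\le7\pi/9$, then $f(3\lambda)<0.53+0.38$;
- if $\theta\ge7\pi/9$, then $f(2\lambda)<0.21+0.63$.

Each case is a contradiction. □

Short blocks need a separate computation. An orientation-preserving isometry $\gamma$ has characteristic polynomial $(t^2-2Ut+1)(t^2-2Vt+1)$ on Minkowski space, with $U=\cosh x$ and $V=\cos\theta$. For a unit spacelike vector $v$ put $G_m=G_{-m}=-\langle v,\gamma^mv\rangle$. The Cayley–Hamilton theorem gives

$$G_{m+2}+G_{m-2}-2(U+V)(G_{m+1}+G_{m-1})+(2+4UV)G_m=0.$$

If $G_1=G_2=C$, the cases $m=0,1$ yield

$$U+V=\frac{2U^2+C-1}{2(U+C)},\qquad G_3+1=(C+1)(2C-1)\big(2(U+V)-1\big). \tag{9}$$

So $G_3$ is strictly increasing in $U\ge1$. It equals $C$ exactly when $U$ and $V$ are the roots $U_*>1$ and $V_*\in(-1,0)$ of

$$t^2-t\cos\beta-\tfrac12(1+\cos\beta)=0 .$$

Note that $U_*<1.619$.

The gluing map $\gamma$ of a short block has $G_1=G_2=G_3=C$. It is therefore loxodromic, with $\cosh x=U_*$ and $\theta\notin\pi\mathbb Z$. The translates of the tetrahedron under the powers of $\gamma$ form a convex invariant set, since $3\beta<\pi$. This set contains the axis, and contains it in its interior because $\gamma$ rotates about the axis. So the core of the block is a closed geodesic, longer than $3/5$ by Lemma 4.4. Together with Proposition 2.3, this proves Theorem 1.3(2).

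**Proposition 4.5.** *If $\mathcal S$ contains a long slope, every shortest closed geodesic of $N$ is the core of a long block. If $\mathcal S$ is non-empty and has only short slopes, the shortest closed geodesics are the cores of the short blocks of $N$, including any already present in $M$.*

*Proof:* A closed geodesic that meets no face lies inside one piece. That piece must be a long block, and the geodesic is a multiple of its core. Long cores are shorter than $3/5$ by Lemma 2.1, so the first assertion follows from Lemma 4.4.

For the second, let $\gamma$ be loxodromic with $\cosh x\le U_*$. Its axis meets a face, so Lemma 4.4 gives a plane $P$ with $0<A\le1/2$. For $m=1,2$ we have

$$f(m\lambda)\le\tfrac12(U_*^2-1)+\tfrac32<3.$$

Proposition 4.2 then forces $G_1=G_2=C$, and it also gives $G_3\ge C$. By (9), $\cosh x=U_*$ and $G_3=C$.

Thus $P,\gamma P,\gamma^2P,\gamma^3P$ lie at mutual distance $\ell$. By Proposition 4.3, the three feet on $P$ span a triangle whose sides belong to the tiling. It contains no further vertex, since vertices are at least $b$ apart. So the four planes bound a tetrahedral piece, and $\gamma$ glues it into a short block. □

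Theorem 1.3 is now proved. We shall need one more fact.

**Lemma 4.6.** *For given $\ell$, the complex length of a core determines the type and sign of the slope.*

*Proof:* The core is long exactly when its length is less than $3/5$. In that case, by Lemma 2.2, $A$ is the unique number for which $\min_{m\ne0}f(m\lambda)=c^2$; it is unique because $f(m\lambda)$ increases strictly with $A$. The minimum is attained precisely at $|m|=p,q,n$, which gives the type. Changing the sign conjugates $\lambda$, and $\operatorname{Im}\lambda\notin\pi\mathbb Z$. □

## 5. Similar fillings

### 5.1. Sufficiency of $(\star)$

Assume $(\star)$, and put $N=M(\mathcal S)$ and $N'=M'(\mathcal S')$. Equation (7) is the same for both manifolds. So they have the same $\ell$ and are made of congruent pieces. They therefore share volume, cusp volume, cusp shapes and length of the shortest return path.

Proposition 4.5 shows that the complex lengths of their shortest geodesics agree. If all the slopes are short, we use here that $M=M'$, so that the same short blocks are already present before filling. Homology and Heegaard genus agree by Theorem 1.1.

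For the Turaev–Viro invariants we argue as in [Fr] and [MN]. Triangulate each filled block as the layered solid torus of its type ([JR], [GS, §3]). This gives an ideal triangulation of $N$. In the state sum, fix the colour of $e$. All boundary edges of all pieces then carry this colour. So each block contributes a factor which depends only on the colour and on its type, and the state sums of $N$ and $N'$ coincide.

Finally, pair the further fillings by an orientation-preserving isometry between the remaining tori. For $\ell\in(0,\log2]$, the core lengths of a fixed type are bounded away from $0$, while a long core is shorter than $2.3/n$. So if the new slopes are sufficiently complicated, all leading types are among them. The enlarged sets satisfy $(\star)$, and the argument above applies to them. Hence $N$ and $N'$ are geometrically similar. □

### 5.2. Independence of the angle sums

**Proposition 5.1.** *The functions $\Psi_\tau$ extend analytically to a neighbourhood of $[0,\log2]$. They are linearly independent over $\mathbb Z$.*

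*Proof:* Let $\tau$ be long and put $W_\tau=e^{i\Psi_\tau}$. Move $\ell$ down the real axis to $0$, and then along $\ell=i\omega$ for $0\le\omega<\pi-2\pi/n$. On this path $c^2$ decreases to $\sin^2(\pi/n)$.

The normal to $P_{x+i\theta}$ is $(\sqrt A\cosh x,\sqrt A\sinh x,\sqrt B\cos\theta,\sqrt B\sin\theta)$. By Lemma 2.1, the normals to the planes of the block are analytic in $c^2$ all along the path. By (2), each $e^{\pm i\psi_j}$ is therefore meromorphic along the path, with poles only at $c^2=3/4$. So $W_\tau$ is holomorphic and non-zero elsewhere on the path. For the short type we have

$$e^{i\beta}=\frac{C+2i\sigma\sqrt{3c^2-2}}{4c^2-3}.$$

The first assertion follows.

Suppose that $\sum k_\tau\Psi_\tau=0$ is a non-trivial integral relation. The path of every long type passes through $c^2=2/3$, where $W_\tau$ is holomorphic. Going around this point inverts $e^{i\beta}$. Hence the short type has coefficient $0$.

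Let $n$ be the least value of $p+q$ occurring in the relation. Put $c_0=\sin(\pi/n)$ and $t=c^2-c_0^2$. For types with larger $p+q$, the function $\log|W_\tau|$ is analytic at $t=0$.

Now take a type with $p+q=n$. Put $y=e^{-2p\xi}$, $z=e^{-2q\xi}=y^{q/p}$ and $A=4\hat Ayz$. Then (3) becomes

$$\hat Az(1-y)^2+B\sin^2\mu=\hat Ay(1-z)^2+B\sin^2\nu=\hat A(1-yz)^2+B\sin^2\delta=c^2.$$

As $t\to0^+$, the solution tends to the point $y=z=\delta=0$, $\hat A=c_0^2$. The implicit function theorem applies at that point. It expresses $\hat A$, $\delta$ and $t$ as analytic functions of independent variables $(y,z)$, with

$$t=\frac{c_0^2}n\,(py+qz)+\text{higher order terms}. \tag{10}$$

The three numbers in (5) are

$$\hat A(y-z)^2+B\sin^2(\mu+\nu),$$

$$\hat Ay^{-1}(1-y^2z)^2+B\sin^2(\mu+\delta),\qquad \hat Az^{-1}(1-yz^2)^2+B\sin^2(\nu-\delta).$$

By (2), the last two cosines are $y^{-1}$ and $z^{-1}$ times analytic functions not vanishing at the origin. The first cosine is analytic, with value

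$$-1-\frac{2(2\rho-1)^2}{4\rho-1},\qquad \rho=\cos^2(\pi/n),$$

at the origin. This value is less than $-1$ if $n\ge5$. Solving $\zeta+\zeta^{-1}=2\cos\psi_j$ for $\zeta=e^{i\psi_j}$ gives

$$\log|W_\tau|=\varepsilon\log y+R(y,z),\qquad \varepsilon=\pm1\pm q/p\ne0 .$$

Here $R$ is bounded, and it is analytic at the origin if $n\ge5$.

Among the types with $p+q=n$ in the relation, take the one with the largest $p$. If $p=1$, it is the only such type. Then $\log|W_\tau|$ is the only unbounded term as $t\to0$, a contradiction.

If $p\ge2$, then $n\ge5$. Solving (10) for $y$ in terms of $t$ and $z$ gives $y=y_0(t)-(q/p)z(1+o(1))$, where $y_0$ is analytic with a simple zero at $0$. Substituting $z=y^{q/p}$, we obtain

$$\log|W_\tau|=\varepsilon\log t+H(t)+\varepsilon'\,t^{q/p-1}(1+o(1)),$$

with $H$ analytic at $0$ and $\varepsilon'\ne0$. The other types with $p+q=n$ have expansions of the same form with larger exponents.

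The logarithmic terms in the relation must cancel. What remains says that an analytic function is asymptotic to a non-zero multiple of $t^{q/p-1}$. This is impossible, because $q/p$ is not an integer. □

### 5.3. Necessity of $(\star)$

Suppose that $N$ and $N'$ are geometrically similar. They have equally many cusps, so $\#\mathcal S=\#\mathcal S'$. They also have the same $\ell$. By (7), this $\ell$ is a zero of

$$D=\sum_{s\in\mathcal S}\Psi_s-\sum_{s\in\mathcal S'}\Psi_s .$$

It suffices to show that the types agree with multiplicity, since the condition on signs then follows from Proposition 4.5 and Lemma 4.6. Assume that they do not. By Proposition 5.1, $D$ has finitely many zeros in $(0,\log2]$.

Suppose $\#\mathcal S<k$. Fill one more cusp of $N$ along a very long slope $u$. The resulting manifold $N(u)$ is paired with a filling of $N'$. Comparing homology shows that this filling has the form $N'(u')$.

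The cores coming from $\mathcal S$ and $\mathcal S'$ have length bounded below. So the shortest geodesics of $N(u)$ and $N'(u')$ are the cores of $u$ and $u'$. The two manifolds have the same return length $\ell_u$, so $u$ and $u'$ have the same type by Lemma 4.6. Equation (7) now gives $D(\ell_u)=0$.

Hence $\ell_u$ takes a constant value $\ell_*$ along a sequence of slopes whose length tends to infinity. By (7), $\Psi_u(\ell_*)$ is constant along this sequence. But by Lemma 2.4 it exceeds $6\alpha(\ell_*)$ and tends to $6\alpha(\ell_*)$, a contradiction.

Suppose $\#\mathcal S=k$. The length of the shortest geodesic of $N$ is bounded below in terms of the types in $\mathcal S$. By Lemma 2.1, this bounds $p+q$ for every type in $\mathcal S'$. So only finitely many functions $D$ can occur, independently of $g$. There is an $\epsilon>0$ such that none of them vanishes in $(0,\epsilon)$. By (8), $\ell<\epsilon$ for large $g$, again a contradiction. Theorem 1.5 is proved. □

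## 6. Commensurability of similar Dehn fillings

### 6.1. Isometries of the universal covering

Fix a lift $\tilde e$ of $e$. The pieces around it form a cycle of *sectors*: six for each regular tetrahedron of $N$, and three for each cusp block or long block.

**Lemma 6.1.** *Let $\mathcal S$ contain a long slope. Suppose that there are three disjoint arcs of this cycle, each preserved by every isometry of $\widetilde N$ that preserves $\tilde e$. Then $\operatorname{Isom}(\widetilde N)=\pi_1(N)$, and every filling $N'$ commensurable with $N$ is isometric to $N$.*

*Proof:* By Proposition 4.2, an isometry of $\widetilde N$ can be composed with a deck transformation so as to preserve $\tilde e$. By Proposition 4.3 it then acts dihedrally on the cycle of sectors. This action is trivial, since it preserves three disjoint arcs. So the isometry is either the identity or the reflection in the plane bisecting $\tilde e$ perpendicularly.

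That reflection would preserve a lifted long block and reverse its orientation. It would act on the indices of the planes $P_w$ by $w\mapsto w_0\pm\bar w$, forcing $\bar\Lambda=\Lambda$. This contradicts $\operatorname{Im}\lambda\notin\pi\mathbb Z$.

If $N'$ is commensurable with $N$, we may identify their universal coverings, and then $\pi_1(N')\subset\pi_1(N)$. Both groups act simply transitively on the shortest common perpendiculars between boundary planes. So they are equal. □

*Proof of Theorem 1.7:* (1) By rigidity, a homeomorphism $N\to N'$ is homotopic to an isometry. By Proposition 4.3, the isometry takes long cores to long cores. Removing the cores gives the required homeomorphism $M\to M'$. The converse is clear.

(2) Consider the three sectors of the block whose type occurs once. They have distinct labels, and no other sector has the same type. By Proposition 4.3 each of them is preserved, so Lemma 6.1 applies. □

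**Remark 6.2.** Theorem 1.7(2) contradicts Theorem 6.6 in the arXiv version of [Fr], which asserts that certain non-homeomorphic fillings along one long slope are commensurable. That assertion rests on the "if" part of Proposition 6.3 there, which records only the sums of the angles of consecutive blocks around $e$. Proposition 4.3 shows that the order of the blocks must be preserved as well. We use neither statement.

### 6.2. Non-homeomorphic fillings

Let $g\ge4k+2$ be even, and put $m=g-k\ge3k+2$. Take blocks $K_1,\dots,K_g$, of which the first $m$ are short blocks and the last $k$ are cusp blocks. Name the compact edges of $K_i$ as $e_i^1,e_i^2,e_i^3$. For $i\le m$ let their valences be $(1,2,3)$, except that for $i=k+2$ they are $(2,1,3)$.

For $i<g$, glue one free face of $K_i$ to one of $K_{i+1}$, matching $e_i^j$ with $e_{i+1}^j$. Glue the remaining face of $K_g$ to that of $K_1$, matching $e_g^j$ with $e_1^{j+1}$, with $j$ taken mod $3$. Call the result $X$.

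The two free faces of an oriented block induce the same cyclic order on its edges. Orient the blocks so that this order alternates with $i$. Since $g$ is even, all the gluings reverse orientation, and $X$ is an oriented manifold.

The compact edges become a single edge $e$. The edge $e_i^j$ occupies position $i+(j-1)g$ in a cycle $\mathbb Z/3g$ around $e$. The tiles form a connected surface with $2$ vertices, $3g$ sides and $g$ hexagons, hence of genus $g$. There are $m+2k=g+k$ tetrahedra. Therefore $X\in\mathcal M_{g,k}$.

The positions fall into three *fixed zones* of length $m$, belonging to $K_1,\dots,K_m$. These are separated by three zones of length $k$.

**Proposition 6.3.** *If $X(\mathcal S)$ and $X(\mathcal S')$ are hyperbolic and homeomorphic, then $\mathcal S=\mathcal S'$. If $\mathcal S$ contains a long slope, the same conclusion holds when they are only commensurable.*

*Proof:* Label each position that belongs to a short block by its valence. Every compact tetrahedral piece of either filling is a short block. So by Proposition 4.3, an isometry $X(\mathcal S)\to X(\mathcal S')$ takes blocks to blocks. It induces a dihedral permutation of $\mathbb Z/3g$ which respects the labels.

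Any $k+1$ consecutive positions labelled $1$ meet a fixed zone. This zone must be the first one, since the only other fixed position labelled $1$ is $g+k+2$, whose neighbours are labelled $2$. Hence, in both fillings, $k+2$ is the only position labelled $2$ that has $k+1$ consecutive labels $1$ on each side.

So the permutation fixes $k+2$. It cannot be the reflection at this position, because $g+k+2$ and $2g+k+2$ are labelled $1$ and $3$. It is therefore the identity. Every block is taken to itself, together with each of its compact edges. A slope is determined by its intersection numbers with these edges, so $\mathcal S=\mathcal S'$.

Now let $\mathcal S$ contain a long slope, and consider the maximal runs of tetrahedral sectors around $\tilde e$. The fixed zones contribute $m+1$, $2m-1$ and $3m$ sectors. They lie in three different runs, each of which has at most $3(k-1)$ further sectors. Every other run has at most $3(k-1)$ sectors.

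Since $m\ge3k+2$, each of the three runs has a length shared by no other run. By Lemma 6.1, a filling commensurable with $X(\mathcal S)$ is isometric to it, and the first part applies. □

*Proof of Theorem 1.6:* The $\mathcal N(\mathcal S)$ sets of slopes related to $\mathcal S$ by $(\star)$ give fillings similar to $X(\mathcal S)$, by Theorem 1.5. Proposition 6.3 gives parts 1 and 2. Part 3 is the converse in Theorem 1.5. □

The hypothesis in part 2 cannot be dropped. If all $k$ cusps are filled along short slopes, the result is made of regular tetrahedra with angle $\pi/(3g)$. All such manifolds have isometric universal coverings, and so they are commensurable [Fr2].
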